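\documentclass[11pt]{article}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Analytic Continuation of Holomorphic Maps into Hyperquadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A classical theorem of Pinchuk says that a germ of a holomorphic map from a
real-analytic strongly pseudoconvex hypersurface into a sphere continues along
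every path in the hypersurface. We prove the corresponding theorem for
Levi-indefinite hypersurfaces and hyperquadrics of the same signature, in
arbitrary codimension. More is true than in the pseudoconvex case. Each point of
the source has a neighborhood, independent of the map and of the codimension, to
which every germ that is not totally degenerate extends as a holomorphic
embedding. Examples show that this uniform statement is false for spheres, and
that continuation fails once the target is allowed a larger signature.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 Mathematics Subject Classification. Primary 32D15, 32H02;
Secondary 32H04, 32V40.}
\footnotetext{Key words and phrases. Analytic continuation, hyperquadric, Segre
variety, points of indeterminacy.}}

\section{Introduction}

Let $M$ be a connected real-analytic hypersurface in a complex manifold of
dimension $n$, and let $M'$ be a compact real-analytic hypersurface in a complex
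manifold of dimension $N\ge n$. Let $F$ be a germ of a holomorphic map at a point
of $M$ which sends $M$ into $M'$. The Poincar\'e--Alexander problem asks when $F$
continues holomorphically along every path in $M$. Whenever the answer is
positive, a mapping problem on an arbitrarily small piece of $M$ becomes a global
one.

The problem goes back to the theorem of Poincar\'e \cite{Po} and Alexander
\cite{Al} that a local equivalence of spheres is the restriction of an
automorphism of the ball. Pinchuk \cite{Pi75,Pi78} proved continuation along paths
for $N=n$ and $M$ strongly pseudoconvex, when $M'$ is a sphere or a compact
nonspherical strongly pseudoconvex hypersurface. In the nonspherical case,
Vitushkin's germ theorem \cite{Vi} adds that all germs extend to a neighborhood
which does not depend on the map.

In positive codimension, continuation along paths is due to Pinchuk \cite{Pi83}
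for spherical targets, and to Shafikov--Verma \cite{SV} for compact strongly
pseudoconvex algebraic targets. Forstneri\v c \cite{Fo} proved that germs of maps
between spheres are rational, and Mir--Zaitsev \cite{MZ} parametrized the germs of
maps into spheres from general minimal sources. For spheres the problem has two
parts. One first extends the map meromorphically, and then shows that there are
no singularities on $M$. The second part is the theorem of Cima--Suffridge
\cite{CS} and Chiappari \cite{Ch}, and it rests on the boundedness of the ball.

We consider the case of an indefinite Levi form. Give $\CC^{N+1}$ the Hermitian
form
\begin{equation}\label{form}
\la Z,W\ra=-\sum_{j=0}^{\ell}Z_j\ov W_j+\sum_{j=\ell+1}^{N}Z_j\ov W_j .
\end{equation}
The hyperquadric of signature $\ell$ is
$\QQ^N_\ell=\{[Z]\in\PP^N:\la Z,Z\ra=0\}$. For $\ell>0$ it contains projective
lines, and neither of its sides carries a nonconstant holomorphic function. A germ
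is called \emph{totally degenerate} if it sends a full neighborhood of its base
point into $\QQ^N_\ell$. Such germs may involve arbitrary holomorphic functions,
and so may germs into a hyperquadric whose signature exceeds that of $M$ (Example
\ref{ex:null}). The indefinite form of the problem is therefore the following.

\begin{problem}\label{prob}
Let $M$ be connected, real-analytic and Levi-nondegenerate of signature $\ell>0$.
Does every germ which sends $M$ into $\QQ^N_\ell$, and is not totally degenerate,
continue holomorphically along every path in $M$?
\end{problem}

For $N=n$ the answer is yes, since the germ is then a developing map of a flat CR
structure; see Chern--Moser \cite{CM} and Hill--Shafikov \cite{HS}. If $M$ is
itself a hyperquadric, the answer is yes for every $N$, by the super-rigidity
theorem of Baouendi--Huang \cite{BH}. For general $M$, the closest results concern
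CR transversality at points where the map is already known to be holomorphic.
Baouendi--Ebenfelt--Rothschild \cite{BER07} obtained transversality on a dense
open set, and Huang--Zhang--Zhu \cite{HZZ} recently obtained it at every such
point, for every $N$. To our knowledge, Problem \ref{prob} has remained open for
general $M$ and $N$. We solve it in a stronger form.

\begin{theorem}\label{main}
Let $M$ be a connected real-analytic Levi-nondegenerate hypersurface of signature
$\ell$ in a complex manifold $X$ of dimension $n$, where $0<\ell\le(n-1)/2$.
\begin{enumerate}
\item[\rm(a)] Every $p\in M$ has a connected neighborhood $U\subset X$ with the
following property. Let $N\ge n$ and $q\in M\cap U$. Let $F:(X,q)\to\PP^N$ be a
holomorphic germ which sends $M$ into $\QQ^N_\ell$ and is not totally degenerate.
Then $F$ extends to an injective holomorphic immersion $U\to\PP^N$. The extension
satisfies $F^{-1}(\QQ^N_\ell)=M\cap U$ and is CR transversal at every point of
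$M\cap U$.
\item[\rm(b)] Every holomorphic germ which sends $M$ into $\QQ^N_\ell$ and is not
totally degenerate continues along every path in $M$, as a CR transversal local
embedding of $M$ into $\QQ^N_\ell$.
\end{enumerate}
\end{theorem}

The neighborhood $U$ depends neither on $F$ nor on $N$. Thus (a) is a germ theorem
of Vitushkin's type in arbitrary codimension. \emph{It is false for $\ell=0$, even
when $N$ is fixed}; see Example \ref{ex:whitney}.

By (b) and the monodromy theorem, a germ as above on a simply connected $M$
extends to a neighborhood of all of $M$. It also follows that if one open piece of
$M$ embeds transversally into $\QQ^N_\ell$, then $M$ does so near each of its
points. A pointwise obstruction to such an embedding, such as the curvature
obstruction of Huang--Zhang \cite{HZ}, therefore rules out the embedding of every
open piece of $M$.

Let us outline the proof. We first extend $F$ meromorphically to a fixed
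neighborhood of $p$. This step adapts known methods: the linear spans of images of
Segre varieties, used for spheres in \cite{Fo,MZ}, and the iterated Segre maps of
\cite{BER99}. The equality of the signatures supplies the positivity that these
methods need.

The main step is to remove the points of indeterminacy. Let $f$ be a reduced lift
of $F$ to $\CC^{N+1}$ and let $\rho$ be a defining function of $M$. Then
\[
\la f(x),f(y)\ra=A(x,\bar y)\,\rho(x,\bar y),
\]
and we study the zeros of $A$ \emph{away from the diagonal}. Since $M$ is
pseudoconcave from both sides, a suitably placed zero can be moved to one at which
$f(x)$ and $f(y)$ are orthogonal negative vectors. Their orthogonal complement has
only $\ell-1$ negative directions. But it contains the image of the intersection
of the Segre varieties of $x$ and $y$, and this image requires $\ell$ negative
directions. So there is no such zero. The argument principle, applied to a family
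of discs which shrinks to a point under the Heisenberg dilations, then excludes
all zeros in a fixed neighborhood of $(p,p)$.

Negative directions are counted by rescaling to the model hyperquadric. A scaling
limit which respects the signature in arbitrary codimension was constructed in
\cite{HZZ}; we need only a version for Gram matrices, which is proved in Lemma
\ref{index}. For maps between two hyperquadrics, arguments based on orthogonality
have been used by Gao--Ng \cite{GN}. The rigidity and transversality theorems of
\cite{BH,HZZ} are not used in the proof.

\section{Examples}

The examples in this section show that the hypotheses of Theorem \ref{main} on
degeneracy and on the signatures cannot be dropped. In both of them the source is
$\QQ^n_\ell$, with homogeneous coordinates $Z_0,\dots,Z_n$.

\begin{example}\label{ex:null}
Let $\ell>0$, and let $\psi$ be any holomorphic germ at a point of $\QQ^n_\ell$
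where $Z_0\neq0$. The map $[1:\psi:0:\dots:0:1:\psi]$ into $\QQ^N_\ell$ is totally
degenerate. The map
\[
[Z_0\psi:Z_0:\dots:Z_n:Z_0\psi]
\]
is a CR transversal local embedding into $\QQ^{n+2}_{\ell+1}$. Neither map
continues along a path along which $\psi$ has no meromorphic continuation.
\end{example}

\begin{example}\label{ex:whitney}Let $0\le\ell\le(n-1)/2$. Consider the Whitney map $f$ with the $2n$ components
\[
Z_0Z_j\quad(0\le j\le n-1),\qquad Z_nZ_j\quad(1\le j\le n).
\]
Give each component the sign that $|Z_j|^2$ has in $\la Z,Z\ra$. Then
\[
\la f,f\ra=(|Z_0|^2+|Z_n|^2)\,\la Z,Z\ra ,
\]
so $[f]$ sends $\QQ^n_\ell$ into $\QQ^{2n-1}_{2\ell}$. Its indeterminacy set is
$\{Z_0=Z_n=0\}$.

If $\ell>0$, this set meets $\QQ^n_\ell$. Thus the theorem of Cima--Suffridge and
Chiappari does not hold for general hyperquadric targets.

If $\ell=0$, source and target are spheres, and the indeterminacy set lies outside
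the closed ball. The automorphisms of the ball act transitively on the complement
of its closure in $\PP^n$. Composing with them, we obtain maps between the same
two spheres with points of indeterminacy arbitrarily close to any given point of
the source. Hence Theorem \ref{main}(a) fails for $\ell=0$.
\end{example}

\section{Hermitian forms and Segre varieties}

This section contains the notation and the elementary facts needed later. We write
points of $\CC^n$ as $x=(z,w)\in\CC^{n-1}\times\CC$, and put
$\delta_t(z,w)=(tz,t^2w)$. Set
\[
(z,\bar z')_\ell=-\sum_{j=1}^{\ell}z_j\bar z'_j+\sum_{j=\ell+1}^{n-1}z_j\bar z'_j,
\qquad
\rho_0(x,\bar x')=(z,\bar z')_\ell-\frac{w-\bar w'}{2i},
\]
and let $M_0=\{\rho_0(x,\bar x)=0\}$. The function $\rho_0$ is a nondegenerate
Hermitian form on $\CC^{n+1}$, evaluated on the lifts $\hat x=(1,z,w)$ and
$\hat x'$. This form has $\ell+1$ negative and $n-\ell$ positive squares.

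Let $\rho(x,\bar x)$ be a real-analytic defining function of $M$ near $p=0$, with
the sign chosen so that the Levi form has $\ell$ negative eigenvalues. Its
polarization $\rho(x,\bar y)$ is holomorphic in $(x,\bar y)$. The Segre variety of
$y$ is $Q_y=\{x:\rho(x,\bar y)=0\}$, and $x\in Q_y$ if and only if $y\in Q_x$.

At $y\in M$, take $-2i$ times the Levi polynomial of $\rho$ as the coordinate $w$,
and complete it by linear coordinates $z$ which put the Levi form in standard
form. This gives a local biholomorphism $\Phi_y$ with $\Phi_y(0)=y$ and
\begin{equation}\label{scale}
\rho_{y,t}(a,\bar b):=t^{-2}\rho\bigl(\Phi_y(\delta_ta),\ov{\Phi_y(\delta_tb)}\bigr)
\longrightarrow\rho_0(a,\bar b)\qquad(t\to0),
\end{equation}
uniformly on compact sets. For $y$ in a small compact neighborhood of $p$ in $M$,
the maps $\Phi_y$ are defined on a fixed ball, they and their inverses have
uniformly bounded derivatives, and \eqref{scale} is uniform in $y$.

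By Levi-nondegeneracy, the $(n+1)\times(n+1)$ matrix
\begin{equation}\label{border}
\begin{pmatrix}\rho&\rho_{\bar y_k}\\ \rho_{x_j}&\rho_{x_j\bar y_k}\end{pmatrix}
\end{equation}
is invertible for $x,y$ near $0$. Suppose that $\rho(x,\bar y)=0$ for all $x\in S$
and $y\in H$, where $S$ and $H$ are complex submanifolds near $0$. In suitable
bases, \eqref{border} then has a zero block with $\dim S+1$ rows and $\dim H+1$
columns. Hence
\begin{equation}\label{dim}
\dim S+\dim H\le n-1 .
\end{equation}

The \emph{index} of a subspace of $\CC^{N+1}$ is the largest dimension of a
subspace of it on which \eqref{form} is negative definite. A subspace of index
$\ell+1$ has a positive definite orthogonal complement.

\begin{lemma}\label{index}
Let $\{r=0\}$ be a real-analytic hypersurface through $0\in\CC^m$, $m\ge1$. Assume
that its Levi form is nondegenerate and has at least $j\ge0$ eigenvalues of each
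sign. Let $f:(\CC^m,0)\to\CC^{N+1}$ be holomorphic, and assume that $\la f,f\ra$
vanishes on $\{r=0\}$ but not identically. Then the span of the values of $f$ has
index at least $j+1$. If $j\ge1$ and $r^2$ divides $\la f,f\ra$, the index is at
least $j+2$.
\end{lemma}

\begin{proof}
Write $\la f,f\ra=u\,r^k$ with $k\geq1$ maximal. After moving the origin along the
hypersurface, we may assume that $u(0)\ne0$. In coordinates as in \eqref{scale},
\begin{equation}\label{gram}
t^{-2k}\la f(\delta_ta),f(\delta_tb)\ra\longrightarrow u(0)\,r_0(a,\bar b)^k .
\end{equation}
Here $r_0$ is a nondegenerate Hermitian form on $\CC^{m+1}$, evaluated on lifts. It
has $\alpha\ge j+1$ negative and $\beta\ge j+1$ positive squares.

The right side of \eqref{gram} is $u(0)$ times the induced form on the $k$-th
symmetric power of $\CC^{m+1}$, evaluated on $\hat a^{k}$ and $\hat b^{k}$. The
monomials in an orthogonal basis of $\CC^{m+1}$ diagonalize the induced form. A
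monomial is negative exactly when it has odd degree in the negative basis vectors.
So the induced form has at least $\alpha\binom{\beta+k-2}{k-1}$ negative squares and
at least $\binom{\beta+k-1}{k}$ positive squares. Both numbers are at least $j+1$,
and both are at least $j+2$ if $j\ge1$ and $k\ge2$.

The vectors $\hat a^k$ span the symmetric power. Choose points $a_\mu$ such that
the $\hat a_\mu^k$ form a basis. By \eqref{gram}, for small $t>0$ the Gram matrix of
the vectors $f(\delta_ta_\mu)$ has the required number of negative eigenvalues,
whichever sign $u(0)$ has.
\end{proof}

Now let $D$ be a connected open set near $0$ which meets $M$, and let
$f:D\to\CC^{N+1}$ be holomorphic with
\begin{equation}\label{KA}
K(x,\bar y):=\la f(x),f(y)\ra=A(x,\bar y)\,\rho(x,\bar y),\qquad A\not\equiv0,
\end{equation}
where $A$ is holomorphic in $(x,\bar y)$ for $x,y\in D$. Put
\[
M^*=\{x\in M\cap D:A(x,\bar x)\ne0\}.
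\]
This is the set of points of $M\cap D$ at which $f\neq0$ and $[f]$ is CR
transversal.

\begin{lemma}\label{generic}
Assume \eqref{KA}. Then the following statements hold.
\begin{enumerate}
\item[\rm(i)] $M^*$ is dense in $M\cap D$.
\item[\rm(ii)] If $x\in M^*$, then $\la\cdot,\cdot\ra$ is positive semidefinite on
the orthogonal complement of $\CC f(x)+df(T^{1,0}_xM)$. Its null vectors there are
the multiples of $f(x)$.
\item[\rm(iii)] If $x\in D$ and $f(x)\ne0$, then $A(x,\cdot)\not\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $A(x,\bar x)$ vanished on an open piece of $M$, the second part of Lemma
\ref{index} would give a subspace of index $\ell+2$. This proves (i).

Let $x\in M^*$, and let $T$ be the span of $f,\partial_1f,\dots,\partial_nf$ at $x$.
The Gram matrix of these vectors is congruent to $A(x,\bar x)$ times the matrix
\eqref{border}. So $T$ is nondegenerate of dimension $n+1$, and its index is at
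least $\min(\ell+1,n-\ell)=\ell+1$. Thus $T^\perp$ is positive definite. The space
$\CC f(x)+df(T^{1,0}_xM)$ has dimension $n$ and is orthogonal to $f(x)$. Its
orthogonal complement is therefore $\CC f(x)\oplus T^\perp$, which proves (ii).

If $x'\in D$ and $A(x',\cdot)\equiv0$, then $f(x')$ is orthogonal to all values of
$f$. It is then a null vector in $T^\perp$, so it is zero. This proves (iii).
\end{proof}

The next lemma is a standard consequence of the fact that the Levi form takes both
signs. We apply it to $M$ and to $M_0$. By a complex hypersurface of an open set we
mean a closed analytic subset of pure codimension one.

\begin{lemma}\label{concave}
Let $V$ be a neighborhood of $x_0\in M$ on which $\rho$ is defined. There are a
neighborhood $V'\subset V$ of $x_0$ and compact sets
$C_\pm\subset V\cap\{\pm\rho>0\}$ with the following property. Every complex
hypersurface $H$ of $V$ which meets $V'$ meets both $C_+$ and $C_-$. Moreover,
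$H\cap M$ is not contained in any analytic subset of $V$ of codimension at least
two.
\end{lemma}

\begin{proof}
Let $\Pi$ be the complex plane spanned by a vector of $T^{1,0}_{x_0}M$ on which the
Levi form is positive and by a vector outside $T^{1,0}_{x_0}M$. For large $\lambda$,
the complex Hessian of $\psi=e^{\lambda\rho}$ at $x_0$ is positive definite on
$\Pi$. Choose $b,c>0$ such that $\ov B(x_0,2b)\subset V$ and $\psi-c|x|^2$ is
plurisubharmonic along the translates of $\Pi$ in this ball. Let $V'\subset
B(x_0,b)$ be a neighborhood of $x_0$ on which $\psi>1-cb^2/2$.

Let $x_1\in H\cap V'$. The analytic set $H\cap(x_1+\Pi)$ has no isolated points.
Apply the maximum principle on this set to $\psi-c|x-x_1|^2$. We obtain $x\in H$
with $|x-x_1|=b$ and $\psi(x)\ge1+cb^2/2$. So we may take
$C_+=\ov B(x_0,2b)\cap\{\psi\ge1+cb^2/2\}$. The same argument for $-\rho$ gives
$C_-$, after shrinking $V'$.

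For the last assertion, we may assume that $H$ is irreducible. If $E$ is analytic
of codimension at least two, then $H\setminus E$ is connected and dense in $H$.
Hence $\rho$ takes both signs on $H\setminus E$, and so it vanishes somewhere on
this set.
\end{proof}

We call a pair $(x,y)$ of points of an open set $D$ \emph{admissible} if there is a
point $s\in M\cap Q_x\cap Q_y\cap D$, called a \emph{witness}, such that:
\begin{itemize}
\item the holomorphic differentials at $s$ of $\rho(\cdot,\bar x)$,
$\rho(\cdot,\bar y)$ and $\rho(\cdot,\bar s)$ are linearly independent;
\item on their common kernel, the Levi form at $s$ has $\ell-1$ negative and
$n-2-\ell$ positive eigenvalues.
\end{itemize}
Near $s$, the set $Q_x\cap Q_y$ is then a complex manifold of dimension $n-2\ge1$.
In it, $M$ cuts out a Levi-nondegenerate hypersurface with at least $\ell-1$
eigenvalues of each sign. The map
\[
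s\longmapsto\bigl(\rho(s,\bar x),\rho(s,\bar y),\rho(s,\bar s)\bigr)\in\CC^2\times\mathbb R
\]
is a submersion at a witness. Hence admissibility persists, with a nearby witness,
under small perturbations of $x$, $y$ and $\rho$. It is also invariant under
changes of coordinates and under multiplication of $\rho$ by a positive constant.

\begin{lemma}\label{model}
Let $a\in\CC^n\setminus M_0$. There is $v\in\CC^n$ such that
$\{\zeta\in\CC:a+\zeta v\in M_0\}$ is a circle surrounding $0$, the line meets $M_0$
transversally, and $(a+\zeta v,0)$ is admissible for $\rho_0$ whenever $\zeta$ is on
the circle.
\end{lemma}

\begin{proof}
We first show that $(x,0)$ is admissible if $x=(z,w)\in M_0$, $z\ne0$ and $w\ne0$.
As $w\ne0$, the plane $P$ spanned by the null vectors $\hat x$ and $\hat0$ has
signature $(1,1)$. So $P^\perp$ has $\ell$ negative and $n-1-\ell$ positive squares.
In particular it is spanned by its null vectors. As $z\ne0$, the vector $(0,0,1)$ is
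not in $P$. This means that $P^\perp$ is not contained in the hyperplane at
infinity. Hence $P^\perp$ contains a null vector of the form $\hat s=(1,s)$.

The vectors $\hat x,\hat0,\hat s$ are independent, and all three are orthogonal to
$\hat s$. So the three differentials at $s$ are independent. Their common kernel,
with the Levi form, is isometric to $(P^\perp\cap\hat s^\perp)/\CC\hat s$. This space
has the required signature, so $s$ is a witness.

Now take $v=(v',v_n)$ with $(v',\bar v')_\ell$ of sign opposite to that of
$\rho_0(a,\bar a)$. Such directions form a nonempty open subset of $\PP^{n-1}$. On
the line $a+\zeta v$, the function $\rho_0$ has the form
\[
\rho_0(a,\bar a)+2\operatorname{Re}(c\,\zeta)+(v',\bar v')_\ell\,|\zeta|^2 .
\]
It thus vanishes simply along a circle surrounding $0$. The set
$M_0\cap(\{z=0\}\cup\{w=0\})$ has real dimension $2n-3$, while the lines through $a$
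form a manifold of real dimension $2n-2$. So almost every line through $a$ avoids
this set.
\end{proof}

\section{Meromorphic extension to a fixed neighborhood}

We now carry out the first step of the proof. For spherical targets, compare
\cite{Fo,MZ}.

\begin{proposition}\label{mero}
There is a coordinate ball $U_1$ centered at $p$, depending only on $(M,p)$, with
the following property. Let $N\ge n$ and $q\in M\cap U_1$. Every holomorphic germ
$F$ at $q$ which sends $M$ into $\QQ^N_\ell$ and is not totally degenerate extends
meromorphically to $U_1$.
\end{proposition}

\begin{proof}
By \eqref{scale}, we may choose coordinates in which $\rho$ is as close as we like
to $\rho_0$ on a ball as large as we like. For $y=(z',w')$ with $|z'|<2$ and
$|w'|<40$, the variety $Q_y$ is then a graph over $\{|z|<2\}$,
\begin{equation}\label{theta}
w=\Theta(z,\bar y),
\end{equation}
with $\Theta$ close to $\bar w'+2i(z,\bar z')_\ell$. Let $\mathcal M$ be the connected
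complex manifold of all these pairs $(x,\bar y)$ with $x\in Q_y$. Let
$U_1=B(0,1/2)$. These choices are independent of $F$ and $N$.

Let $f$ be a holomorphic lift of $F$ near $q$ with one component equal to $1$. It
satisfies \eqref{KA} near $q$.

\medskip\noindent\emph{Step 1: a reflection identity.}
The vector fields
\[
\mathcal L_j=\partial_{\bar y_j}-\frac{\rho_{\bar y_j}}{\rho_{\bar y_n}}\,\partial_{\bar y_n}
\quad(1\le j<n),\qquad
\mathcal D_j=\partial_{x_j}-\frac{\rho_{x_j}}{\rho_{\bar y_n}}\,\partial_{\bar y_n}
\quad(1\le j\le n)
\]
are holomorphic and tangent to $\mathcal M$. The $\mathcal L_j$ span the tangent
spaces of the fibers of $(x,\bar y)\mapsto x$.

We work over the field of meromorphic germs on $\mathcal M$ at $(q,\bar q)$.
Consider the linear system in $Z\in\CC^{N+1}$ given by
\begin{equation}\label{system}
\mathcal L^\alpha\la Z,f(y)\ra=0\qquad\text{for all multi-indices }\alpha .
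\end{equation}
Its row space is stable under each $\mathcal L_j$. Applying $\mathcal L_j$ to a row
of the reduced echelon form gives an element of the row space which vanishes at
the pivots, hence gives zero. So the entries of the reduced echelon form are
meromorphic germs in $x$ alone. Let $v_1(x),\dots,v_d(x)$ be the basis of solutions
read off from this form, and let $V(x)$ be its span.

Since $\la f(x),f(y)\ra=0$ on $\mathcal M$, we have $f(x)\in V(x)$. The equation
with $\alpha=0$, with $x$ and $y$ interchanged, shows that $f(x)\perp V(y)$ on
$\mathcal M$. We claim that
\begin{equation}\label{radical}
\CC f(x)=V(x)\cap V(y)^\perp
\end{equation}
at generic points of $\mathcal M$ near $(q,\bar q)$. It is enough to find one point at
which the matrix $(\la v_a(x),v_b(y)\ra)$ has rank $d-1$. By Lemma
\ref{generic}(i), we can take $x=y\in M^*$ near $q$ and outside the poles of the
$v_a$. The equations \eqref{system} with $|\alpha|\le1$ say that $V(x)$ is orthogonal
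to $\CC f(x)+df(T^{1,0}_xM)$. By Lemma \ref{generic}(ii), the radical of $V(x)$ is
$\CC f(x)$. This proves the claim.

Let $\mathcal F$ be the field of meromorphic germs at $q$ generated by the components
of $f,v_1,\dots,v_d$ and all their derivatives. Let $\mathcal K$ be the field of germs
on $\mathcal M$ at $(q,\bar q)$ generated by the functions $\ov{\psi(y)}$,
$\psi\in\mathcal F$, and by the functions which are meromorphic on all of
$\mathcal M$. The coefficients of \eqref{system} lie in $\mathcal K$, and hence so do
the components of the $v_a(x)$. By \eqref{radical}, Cramer's rule and the
normalization of $f$, the components of $f(x)$ also lie in $\mathcal K$. The field
$\mathcal K$ is stable under the $\mathcal D_j$, which act on functions of $x$ as
$\partial_{x_j}$. Therefore
\begin{equation}\label{reflect}
\varphi(x)\in\mathcal K\qquad\text{for every }\varphi\in\mathcal F .
\end{equation}

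\medskip\noindent\emph{Step 2: iteration.}
Given $x^0=(z^0,w^0)$ with $|x^0|<1$, and vectors $z^1,\dots,z^4$ of norm less than
$2$, define
\[
x^k=\bigl(z^k,\Theta(z^k,\ov{x^{k-1}})\bigr),\qquad k=1,\dots,4 .
\]
The endpoint $x^4=\Gamma(\tau)$ is a holomorphic function of
$\tau=(x^0,\bar z^1,z^2,\bar z^3,z^4)$. For $\rho_0$ one has
\begin{equation}\label{chain}
w^4=w^0+2i(z^2-z^0,\bar z^1)_\ell+2i(z^4-z^2,\bar z^3)_\ell .
\end{equation}
For $\rho$ itself, the symmetry of the Segre varieties gives
\begin{equation}\label{back}
\Gamma(\tau)=x^0\qquad\text{whenever }z^2=z^4=z^0 .
\end{equation}

Let $\varphi$ be a component of $f$, and let $\tau_q$ be the chain all of whose points
equal $q$. Each of the four links of a chain defines a holomorphic submersion to
$\mathcal M$ or to its conjugate. We may therefore apply \eqref{reflect} and its
conjugate to the links in turn. Near $\tau_q$, this expresses $\varphi\circ\Gamma$
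rationally in terms of finitely many germs $\psi(x^0)$, $\psi\in\mathcal F$, and of
functions meromorphic on the whole domain of $\tau$. Consequently, there are a ball
$G$ centered at $q$ and a meromorphic function $\widetilde\varphi$ on
\[
G\times\{|z^1|,\dots,|z^4|<2\}
\]
which equals $\varphi\circ\Gamma$ near $\tau_q$.

Write $q=(z_q,w_q)$. The set $\Sigma=\{x^0=q,\ z^2=z^4=z_q\}$ is connected and contains
$\tau_q$, and $\Gamma=q$ on $\Sigma$ by \eqref{back}. By the identity theorem,
$\widetilde\varphi=\varphi\circ\Gamma$ near all of $\Sigma$. In particular,
$\widetilde\varphi$ is holomorphic there.

Let $e$ be the last standard basis vector of $\CC^{n-1}$. By \eqref{chain}, the point
$\Gamma(q,\bar e,z_q+\sigma e,0,z)$ has first component $z$ and second component close
to $w_q+2i\sigma$. By Rouch\'e's theorem, for each $x=(z,w)\in U_1$ there is a unique
$\sigma(x)$ in the unit disc for which this point is $x$. The function $\sigma$ is
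holomorphic, and $\sigma(q)=0$ by \eqref{back}. Thus
\[
\tau(x)=(q,\bar e,z_q+\sigma(x)e,0,z)
\]
is a holomorphic right inverse of $\Gamma$ on $U_1$, with $\tau(q)\in\Sigma$. Its image
is not contained in the polar set of $\widetilde\varphi$. Hence
$\widetilde\varphi\circ\tau$ is meromorphic on $U_1$, and it equals $\varphi$ near $q$.
\end{proof}

\section{Proof of the main theorem}

Fix a ball $D\subset U_1$ centered at $p=0$. We take it so small that
\eqref{border} is invertible for $x,y\in D$, and that all zeros of $\rho(x,\bar y)$
with $x,y\in D$ lie in one connected component of the set of zeros with
$x,y\in U_1$.

Let $F$ be a germ at $q\in M\cap D$ as in the theorem. By Proposition \ref{mero},
it extends meromorphically to $U_1$. Since $U_1$ is a ball, we can write $F=[f]$,
where $f:U_1\to\CC^{N+1}$ is holomorphic and
\[
E=\{x:f(x)=0\}
\]
has codimension at least two. The function $\la f(x),f(y)\ra$ vanishes on
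$\{\rho=0\}$ near $(q,\bar q)$, and hence on the component just mentioned. It does
not vanish identically, because $F$ is not totally degenerate. Thus \eqref{KA}
holds on $D$. The following lemma is the heart of the proof.

\begin{lemma}\label{key}
If $x_0\in M\cap D$, $y_0\in M^*$, and $(x_0,y_0)$ is admissible, then
$A(x_0,\bar y_0)\ne0$.
\end{lemma}

\begin{proof}
Suppose that $A(x_0,\bar y_0)=0$. Since $A(y_0,\bar y_0)\ne0$, the zero set of
$A(\cdot,\bar y_0)$ is a complex hypersurface through $x_0$. By Lemma \ref{concave},
it contains points of $M\setminus E$ arbitrarily close to $x_0$. Admissibility is an
open condition, so we may assume that $x_0\notin E$. Then
$A(x_0,\cdot)\not\equiv0$ by Lemma \ref{generic}(iii).

Choose neighborhoods $V_0$ of $x_0$ and $V$ of $y_0$ such that all pairs in
$V_0\times V$ are admissible and $A(y,\bar y)$ has a constant nonzero sign on $V$. Let
$V'\subset V$ be given by Lemma \ref{concave}. We now choose $x\in V_0$ with three
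properties:
\begin{enumerate}
\item[(1)] $A(x,\bar y)=0$ for some $y\in V'$;
\item[(2)] $K(x,\bar x)<0$;
\item[(3)] $K(s,\bar s)$ does not vanish identically on any open piece of $Q_x\cap D$.
\end{enumerate}
By Hurwitz's theorem, (1) holds for all $x$ near $x_0$. Property (2) holds on an open
set with $x_0$ in its closure, because $K(x,\bar x)$ changes sign across $M^*$, which
is dense in $M\cap D$. Property (3) holds for almost every $x$. Indeed,
$\{s:K(s,\bar s)=0\}$ has measure zero, and both projections of the manifold
$\{(s,x):\rho(s,\bar x)=0\}$ are submersions, so Fubini's theorem applies. Hence
such an $x$ exists, and we fix it.

By (1) and (2), the set $\{y\in V:A(x,\bar y)=0\}$ is a complex hypersurface which
meets $V'$. By Lemma \ref{concave}, it meets both sides of $M$. It therefore
contains a connected complex manifold $H$ of dimension $n-1$ on which
$K(y,\bar y)<0$.

Fix $y_1\in H$ and a witness $s_1$ for $(x,y_1)$. By the implicit function theorem, we
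can choose a neighborhood $W$ of $s_1$, and shrink $H$ around $y_1$, so that for every
$y\in H$ the set
\[
S_y=Q_x\cap Q_y\cap W
\]
is a connected manifold of dimension $n-2$ containing a witness for $(x,y)$.

Let $y\in H$. The vectors $f(x)$ and $f(y)$ are negative, and they are orthogonal
because $A(x,\bar y)=0$. Hence $\{f(x),f(y)\}^\perp$ has index $\ell-1$. By
\eqref{KA}, this space contains $f(S_y)$. If $K(s,\bar s)$ did not vanish identically
on $S_y$, then Lemma \ref{index}, applied at a witness with $j=\ell-1$, would show
that the span of $f(S_y)$ has index at least $\ell$. We conclude that
\begin{equation}\label{vanish}
K(s,\bar s)=0\qquad\text{for all }s\in S_y,\ y\in H .
\end{equation}

On the other hand, $\dim S_{y_1}+\dim H=2n-3>n-1$. By \eqref{dim}, there is
$s_2\in S_{y_1}$ such that $y\mapsto\rho(s_2,\bar y)$ does not vanish identically on
$H$. This function vanishes at $y_1$. By Hurwitz's theorem, every $s\in Q_x$ close to
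$s_2$ lies on $Q_y$ for some $y\in H$. Thus the sets $S_y$ cover an open piece of $Q_x$,
and \eqref{vanish} contradicts (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that $A(x,\bar y)\neq0$ for all $x,y$ in a neighborhood of $0$ which does
not depend on $F$ or $N$. Fix a compact neighborhood $M_1$ of $0$ in $M\cap D$ on which
\eqref{scale} is uniform, and set $\rho_{y,0}=\rho_0$.

Let $a_0\in\CC^n\setminus M_0$, and let $v$ be given by Lemma \ref{model}. Take a closed
disc $\Delta\subset\CC$ whose interior contains the circle of that lemma. By
transversality, the stability of admissibility and the compactness of the circle,
there are $t_0>0$ and a neighborhood $O$ of $a_0$ with the following properties. For
$a\in O$, $y\in M_1$ and $0\le t\le t_0$, the set
\[
\gamma_t=\bigl\{\zeta\in\Delta:\rho_{y,t}(a+\zeta v,\ov{a+\zeta v})=0\bigr\}
\]
is a smooth Jordan curve which surrounds $0$ and varies continuously with $t$. Moreover,
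for $t>0$ and $\zeta\in\gamma_t$, the pair
$\bigl(\Phi_y(\delta_t(a+\zeta v)),\,y\bigr)$ is admissible in $D$. The choice of
$t_0$ and $O$ involves only $\rho$.

Suppose that $y\in M_1\cap M^*$, and consider the holomorphic functions
\[
g_t(\zeta)=A\bigl(\Phi_y(\delta_t(a+\zeta v)),\bar y\bigr),\qquad\zeta\in\Delta .
\]
The function $g_0$ is the nonzero constant $A(y,\bar y)$. For $0<t\le t_0$, Lemma
\ref{key} shows that $g_t$ has no zero on $\gamma_t$. By the argument principle, the
number of zeros of $g_t$ inside $\gamma_t$ does not depend on $t$, so it is zero. In
particular,
\begin{equation}\label{off}
A\bigl(\Phi_y(\delta_ta),\bar y\bigr)=g_t(0)\ne0
\qquad(a\in O,\ 0\le t\le t_0).
\end{equation}

Apply Lemma \ref{concave} to $M_0$ at the origin, with $V$ the unit ball. This gives
$V'$ and $C_+$. Cover $C_+$ by finitely many sets $O$ as above. Let $t>0$ be smaller than
all the corresponding numbers $t_0$, and so small that $\Phi_y(\delta_tV)\subset D$ for
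$y\in M_1$. For $y\in M_1\cap M^*$, the zero set of
$a\mapsto A(\Phi_y(\delta_ta),\bar y)$ in $V$ is empty or a complex hypersurface. By
\eqref{off} it misses $C_+$, and therefore it misses $V'$.

The sets $\Phi_y(\delta_tV')$, $y\in M_1$, contain balls $B(y,2r)$ of one fixed radius.
Decrease $r$ so that $D_1=B(0,r)$ satisfies $M\cap D_1\subset M_1$. We have proved that
\begin{equation}\label{half}
A(x,\bar y)\ne0\qquad\text{for }x\in D_1,\ y\in M^*\cap D_1 .
\end{equation}
By Hurwitz's theorem and Lemma \ref{generic}(i),(iii), the same holds for all
$y\in(M\cap D_1)\setminus E$.

Next apply Lemma \ref{concave} to $M$ at $0$, with $V=D_1$, and call the resulting
neighborhood $D_2$. Fix $x\in D_1$. By \eqref{half}, the set
$\{y\in D_1:A(x,\bar y)=0\}$ is empty or a complex hypersurface. Its intersection with
$M$ lies in $E$, which has codimension at least two. So it misses $D_2$. Hence
\begin{equation}\label{unit}
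A(x,\bar y)\ne0\qquad\text{for all }x,y\in D_2,
\end{equation}
and $D_2$ depends only on $(M,p)$.

We now deduce (a). By \eqref{unit}, the map $f$ has no zero in $D_2$, so $F$ is
holomorphic there. The identity $\la f(x),f(x)\ra=A(x,\bar x)\rho(x,\bar x)$ shows that
the preimage of $\QQ^N_\ell$ in $D_2$ is $M\cap D_2$, and that $F$ is CR transversal along
it.

With $\Theta$ as in \eqref{theta}, the map
$x\mapsto(\Theta(0,\bar x),\partial_z\Theta(0,\bar x))$ is injective near $0$. Choose a
ball $U\subset D_2$ centered at $0$ on which it is injective, and such that
$(0,\Theta(0,\bar x))\in D_2$ for $x\in U$. By \eqref{unit},
\[
Q_x\cap D_2=\{y\in D_2:\la f(x),f(y)\ra=0\}\qquad(x\in U).
\]
Thus $F(x)$ determines $Q_x\cap D_2$, which determines $x$. So $F$ is injective on $U$.
If $x\in U$ and $dF_x(\xi)=0$, then $df_x(\xi)\in\CC f(x)$. Differentiating \eqref{KA}
gives $\partial_\xi\rho(x,\bar y)=0$ for all $y\in Q_x\cap D_2$. At such a point $y$, the
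vector $(\partial_\xi\rho,\partial_\xi\rho_{\bar y})$ is a multiple of the first row of
\eqref{border}. Since that matrix is invertible, $\xi=0$. This proves (a).

For (b), divide the given path into finitely many arcs, each contained in one of the
neighborhoods provided by (a). The extension given by (a) sends $M$ into $\QQ^N_\ell$ and
is CR transversal, so its germ at the end of an arc again satisfies the hypotheses of (a).
Applying (a) to the arcs in order gives the continuation.
\end{proof}

\begin{remark}
The finiteness of $N$ was used only to obtain the reduced lift $f$ on a fixed ball. The
proof of \eqref{unit} uses that the target form has $\ell+1$ negative squares, and nothing
about the number of positive ones. It therefore applies to any holomorphic map $f$ from $D$
into a Pontryagin space of index $\ell+1$ which satisfies \eqref{KA} and whose zero set has
codimension at least two. We do not know whether Theorem \ref{main}(b) holds for such
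infinite-dimensional targets.
\end{remark}

\end{document}
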